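\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Emb}{\textup{Emb}_{(M,\,\sigma)}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Spaces of equivariant symplectic embeddings\\ via sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Pelayo's theorem that the equivariant
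symplectic embeddings of a $2n$-ball into a symplectic--toric
$2n$-manifold form, up to homotopy, a finite disjoint union of $n$-tori.
A connectedness argument for one sublevel set takes the place of the
global theory of Hamiltonian torus actions. We then recover the formula
for the number of tori.
\end{abstract}

\section{The main theorem}

For $r>0$ denote by $\B_r$ the closed ball of radius $r$ in
$(\C^n,\sigma_0)$, where $\sigma_0$ is the standard symplectic form. The
symplectic embeddings of $\B_r$ into a symplectic $2n$-manifold
$(M,\sigma)$ have been studied intensively since Gromov's work \cite{G}.
Most of what is known about the topology of the space they form concerns
dimension four and rests on holomorphic curves, see for instance
\cite{M}, \cite{LP}, \cite{AKP}. Pelayo \cite{P} found that the toric
version of the problem has a complete answer in every dimension. The
purpose of this paper is to simplify his proof.

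\begin{definition}
A \emph{symplectic--toric manifold} is a compact connected symplectic
$2n$-manifold $(M,\sigma)$ on which $\T=(S^1)^n$ acts effectively and in
a Hamiltonian fashion. Let $\T$ act on $\B_r$ by rotating each
coordinate. A smooth embedding $f\colon\B_r\to M$ is \emph{equivariant}
if, for some automorphism $\Lambda$ of $\T$,
\begin{equation}\label{equiv}
f(g\cdot z)=\Lambda(g)\cdot f(z)\qquad (g\in\T,\ z\in\B_r).
\end{equation}
\end{definition}

We write $\E(r)$ for the space of equivariant symplectic embeddings
$\B_r\to M$ with the $\textup{C}^m$ topology, for any fixed
$0\le m\le\infty$. To give a meaning to the endpoint $r=0$, we let
$\E(0)$ be the space of linear symplectic maps $\C^n\to\textup{T}_pM$
satisfying \eqref{equiv}, where $p$ runs over the fixed point set
$M^{\T}$. The symbol $\chi(M)$ stands for the Euler characteristic.

\begin{theorem}[{Pelayo, \cite[Theorem 1.2]{P}}]\label{main}
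Let $(M,\sigma)$ be a symplectic--toric $2n$-manifold. There is an
integer-valued non-increasing step function
$\Emb\colon\R_{\ge0}\to[0,\,n!\,\chi(M)]$ such that, for every $r\ge0$,
the space $\E(r)$ deformation retracts onto a disjoint union of $\Emb(r)$
subspaces homeomorphic to $\T$.
\end{theorem}

The step function can be computed from a momentum map
$\mu^M\colon M\to\R^n$. We use the normalization of \cite{P}: for
$\xi\in\R^n$, the vector field $\xi_M$ generates the action of
$s\mapsto(e^{2is\xi_1},\dots,e^{2is\xi_n})$, and
$d\langle\mu^M,\xi\rangle=\sigma(\,\cdot\,,\xi_M)$. The momentum map of
the ball is then
\[
\mu(z)=(|z_1|^2,\dots,|z_n|^2).
\]
The image $\Delta^M=\mu^M(M)$ is a convex polytope \cite{A}, \cite{GS}.
An edge has \emph{lattice length} $\ell>0$ if its endpoints differ by
$\ell$ times a primitive vector of $\Z^n$.

\begin{prop}[{Pelayo, \cite[Proposition 1.4]{P}}]\label{formula}
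For $p\in M^{\T}$ let $\ell_p$ be the least lattice length of an edge of
$\Delta^M$ at the vertex $\mu^M(p)$. Then
\[
\Emb(r)=n!\cdot\#\{p\in M^{\T}\mid r^2<\ell_p\}.
\]
\end{prop}

\begin{example}
Take the Hirzebruch surface whose polytope has vertices $(0,0)$, $(3,0)$,
$(1,2)$, $(0,2)$. The numbers $\ell_p$ are $2,2,1,1$. Hence $\Emb$ equals
$8$ on $[0,1)$, equals $4$ on $[1,\sqrt2)$, and vanishes from $\sqrt2$ on.
\end{example}

The proof of Theorem~\ref{main} in \cite{P} rests on two global results.
The first, from Atiyah--Guillemin--Sternberg--Delzant theory, says that
every fiber of $\mu^M$ is a single orbit. It is used to show that two
embeddings with the same center have the same image. The second is the
Karshon--Tolman theorem on centered Hamiltonian spaces
\cite[Proposition~2.8]{KT}, which is used to construct embeddings. The
later treatment of equivariant balls by Pelayo and Schmidt
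\cite[Section~2]{PS} also relies on connectedness of the fibers and on
\cite{KT}.

Our proof of Theorem~\ref{main} uses neither result, and it involves no
convexity theorem and no normal form theorem. The point is that
\emph{the interior of an equivariant ball centered at $p$ is a connected
component of $\{H<r^2\}$, for a function $H$ which depends only on $p$}.
This follows from the inverse function theorem. No embedding has to be
constructed, since restriction to smaller balls already makes the count
monotone.

From \cite{P} we keep the identity for the momentum maps, the reduction
to the symplectomorphism group of the ball, and the use of Alexander's
trick on this group. That trick is not continuous when $m=0$, a value
allowed in \cite{P} (see Remark~\ref{C0}), so we add a short argument for
this case. It starts from the familiar description of a toric
symplectomorphism by a torus-valued function of the momenta, as in the
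work of Pinsonnault \cite[Proposition~3.21]{Pi} and
Chakravarthy--Pinsonnault \cite[Section~2.1]{CP} on closed toric
manifolds.

Proposition~\ref{formula} does require embeddings to be constructed. In
Section~3 we obtain them by enlarging a Darboux ball, which is also the
idea of \cite{KT}. We replace the Moser argument used there by the flow
of an invariant Liouville field. The fact that such a flow rescales the
momentum map was exploited earlier by Karshon and Ziltener \cite{KZ}.

\section{Proof of Theorem \ref{main}}

The proof has three steps. We first fix notation and record some
elementary facts about the fixed points.

\begin{enumerate}
\item[i)] Choose an invariant compatible almost complex structure on $M$,
and hence an invariant metric. The representation of $\T$ on
$\textup{T}_pM$ at a fixed point $p$ is unitary. It is faithful, because
an isometry of a connected manifold is determined by its value and its
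derivative at one point. Diagonalizing it gives an injective homomorphism
$\T\to\T$, which is necessarily an automorphism. Reparametrizing the
action on $M$ by an automorphism does not change $\E(r)$. So
\emph{whenever we work at a given fixed point $p$, we assume that
$\textup{T}_pM=(\C^n,\sigma_0)$ with the standard action, and that
$\mu^M(p)=0$}. We then put
\[
H=\mu^M_1+\dots+\mu^M_n .
\]

\item[ii)] There are exactly $\chi(M)$ fixed points. Indeed, if $\xi$
generates a dense subgroup of $\T$, they are the zeros of $\xi_M$. By i)
the linearization of $\xi_M$ at each zero is complex linear and
invertible. The zeros are therefore isolated and of index $+1$, and the
Poincar\'e--Hopf theorem gives the count.

\item[iii)] A real linear symplectic map $A\colon\C^n\to\C^n$ satisfying
\eqref{equiv} has the form $A(z)=g\cdot\tau(z)$, where $g\in\T$ and
$\tau\in\textup{S}_n$ permutes the coordinates; consequently
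$\Lambda=\tau$. To see this, note that the $n$ complex coordinate lines
are pairwise non-isomorphic irreducible real representations of $\T$.
They are thus the only irreducible invariant subspaces, and $A$ permutes
them. From one line to another, $A$ sends circles about $0$ to circles
about $0$ and preserves oriented area, so it is a rotation.

\item[iv)] For $r>0$, let $\F_p(r)\subset\E(r)$ consist of the embeddings
with $f(0)=p$ and $\Lambda=\textup{id}$, in the normalization i). Let
$\G$ be the group of symplectomorphisms of $\B_r$ which commute with
$\T$, with the $\textup{C}^m$ topology. It contains $\T$ as the subgroup
of rotations.
\end{enumerate}

\medskip
\emph{Step 1}: The image is determined by a sublevel set.

\begin{lemma}\label{image}
All embeddings in $\F_p(r)$ have the same image. Hence, if $u\in\F_p(r)$,
the map $\phi\mapsto u\circ\phi$ is a homeomorphism $\G\to\F_p(r)$.
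\end{lemma}

\begin{proof}
Let $f\in\F_p(r)$. As $f$ is symplectic and intertwines the actions,
$\mu^M\circ f$ is a momentum map on $\B_r$. It vanishes at $0$, so
\begin{equation}\label{mom}
\mu^M\circ f=\mu,\qquad\text{and in particular}\qquad H(f(z))=|z|^2 .
\end{equation}
Therefore
\[
f(\Int\B_r)=f(\B_r)\cap\{H<r^2\}.
\]
The left side is connected, and it is open by the inverse function
theorem. The right side is closed in $\{H<r^2\}$, since $f(\B_r)$ is
compact. So this set is the connected component of $p$ in $\{H<r^2\}$,
and its closure $f(\B_r)$ does not depend on $f$. The inverse of
$\phi\mapsto u\circ\phi$ is then $f\mapsto u^{-1}\circ f$.
\end{proof}

\medskip
\emph{Step 2}: Retracting $\G$ onto the rotations.

\begin{lemma}\label{retract}
For every $0\le m\le\infty$, the group $\G$ deformation retracts onto
$\T$.
\end{lemma}

\begin{proof}
Each $\phi\in\G$ fixes $0$, the only fixed point of the action. As in
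\eqref{mom} it follows that $\mu\circ\phi=\mu$.

\smallskip
\emph{The case $m\ge1$} (Alexander's trick, as in \cite{P}). Put
$\phi_t(z)=\phi(tz)/t$ for $0<t\le1$, and let $\phi_0=D\phi(0)$, which
lies in $\T$ by iii). Since $\phi$ preserves $|z|$, each $\phi_t$ belongs
to $\G$. For all $t\in[0,1]$ we have $\phi_t(0)=0$ and
$D\phi_t(z)=D\phi(tz)$. As the derivatives of $\phi$ are uniformly
continuous, $(\phi,t)\mapsto\phi_t$ is continuous for the $\textup{C}^m$
topology. It leaves rotations unchanged.

\smallskip
\emph{The case $m=0$.} We shrink the simplex $\Delta=\mu(\B_r)$ toward an
interior point $a$ instead of toward the vertex $0$. Let
$c_t(x)=a+t(x-a)$. Since $\phi$ is equivariant and preserves each
$|z_j|$, we may write
\[
\phi(z)_j=w_j(\mu(z))\,z_j\qquad(z_j\neq0),
\]
where $w_j(x)=\phi(\sqrt{x_1},\dots,\sqrt{x_n})_j/\sqrt{x_j}\in S^1$.
The function $w_j$ is continuous on $\Delta\cap\{x_j>0\}$, and
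$w=(w_1,\dots,w_n)$ is smooth on $\Int\Delta$. Put $\phi_1=\phi$ and
\[
\phi_t(z)=w\bigl(c_t(\mu(z))\bigr)\cdot z\qquad(0\le t<1).
\]
For $t<1$ we have $c_t(\Delta)\subset\Int\Delta$. So $\phi_t$ is a
diffeomorphism of $\B_r$ commuting with $\T$; its inverse is obtained by
replacing $w$ with $\bar w$. Moreover $\phi_0=w(a)\in\T$, and rotations
are left unchanged.

In the coordinates $z_j=\sqrt{x_j}\,e^{i\vartheta_j}$ on the dense set
$\mu^{-1}(\Int\Delta)$ we have
$\sigma_0=\frac12\sum dx_j\wedge d\vartheta_j$. Writing locally
$w_j=e^{i\theta_j}$, the map $z\mapsto w(\mu(z))\cdot z$ is symplectic
exactly when $\sum dx_j\wedge d\theta_j=0$, that is, when the Jacobian
matrix $D\theta$ is symmetric. Since
$D(\theta\circ c_t)=t\,(D\theta)\circ c_t$, we get $\phi_t\in\G$.

To check continuity, fix $j$ and $0<\varepsilon\le\sqrt{a_j}$. The
compact convex set $K=\Delta\cap\{x_j\ge\varepsilon^2\}$ contains $a$, so
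$c_t(K)\subset K$. Let $\phi,\psi\in\G$ and $s,t\in[0,1]$. If
$\mu(z)\in K$, then
\[
|\phi_t(z)_j-\psi_s(z)_j|\le
r\sup_K|w_j\circ c_t-w_j\circ c_s|
+\frac r\varepsilon\,\|\phi-\psi\|_{\textup{C}^0},
\]
and this bound tends to $0$ as $(\psi,s)\to(\phi,t)$. If
$\mu(z)\notin K$, the left side is at most $2\varepsilon$. Since
$\varepsilon$ can be taken arbitrarily small, the deformation is
continuous.
\end{proof}

\medskip
\emph{Step 3}: Counting the tori.
\medskip

Let $r>0$ and $f\in\E(r)$. Then $p=f(0)$ is a fixed point. Applying iii)
to $Df(0)$ shows that the automorphism in \eqref{equiv} is a uniquely
determined permutation $\tau$, and so $f\circ\tau^{-1}\in\F_p(r)$. Thus
\[
\E(r)=\bigsqcup_{p\in M^{\T}}\ \bigsqcup_{\tau\in\textup{S}_n}
\F_p(r)\circ\tau .
\]
Each piece is cut out by the closed conditions $f(0)=p$ and
$f(g\cdot z)=\tau(g)\cdot f(z)$. There are finitely many pieces, so each
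is also open. By Lemmas~\ref{image} and~\ref{retract}, a nonempty piece
deformation retracts onto the torus $\{u\circ g\circ\tau\mid g\in\T\}$,
where $u$ is any element of $\F_p(r)$. The number of tori is therefore
\begin{equation}\label{count}
\Emb(r)=n!\cdot\#\{p\in M^{\T}\mid \F_p(r)\neq\emptyset\},
\end{equation}
which is at most $n!\,\chi(M)$ by ii). For $r=0$, facts ii) and iii) show
that $\E(0)$ is itself a disjoint union of $\Emb(0)=n!\,\chi(M)$ tori.

Restriction maps $\F_p(r)$ to $\F_p(s)$ for $0<s<r$, so $\Emb$ is
non-increasing. A monotone function with finitely many values is a step
function. This proves Theorem~\ref{main}. \qed

\medskip
Being the number of connected components of $\E(r)$, the integer
$\Emb(r)$ is invariant under equivariant symplectomorphisms.

\begin{remark}\label{C0}
Alexander's trick fails for $m=0$. Let $\beta\colon\R\to\R$ be smooth and
compactly supported, with $\beta(0)=\pi$. The maps
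$z\mapsto e^{i\beta(k|z|^2)}z$ lie in $\G$ and converge uniformly to the
identity as $k\to\infty$, but each has derivative $-\textup{id}$ at the
origin.
\end{remark}

\begin{remark}
Theorem~\ref{main} also holds for the open ball of radius $r$, with the
topology of $\textup{C}^m$ convergence on compact sets. One applies
Lemma~\ref{image} to the restrictions to $\B_s$, $s<r$, and notes that
both deformations in Lemma~\ref{retract} commute with restriction to
$\B_s$ for $s$ close to $r$.
\end{remark}

\section{Proof of Proposition \ref{formula}}

Nothing in this section is needed for Theorem~\ref{main}. By
\eqref{count} we have to show, for $r>0$, that $\F_p(r)\ne\emptyset$ if
and only if $r^2<\ell_p$. We keep the normalization i). It moves
$\Delta^M$ by a translation and an element of $\textup{GL}(n,\Z)$, so it
does not affect lattice lengths.

The equivariant Darboux theorem \cite{W} says that a neighborhood of $p$
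in $M$ is equivariantly symplectomorphic to a neighborhood of $0$ in
$\textup{T}_pM$. It provides an embedding $f_0\in\F_p(\varepsilon)$ for
some $0<\varepsilon<r$, which we now enlarge.

\begin{lemma}\label{inflate}
If $\sigma$ is exact on $U=\{H<b\}$, where $H\ge0$ and $b>r^2$, then
$\F_p(r)\neq\emptyset$.
\end{lemma}

\begin{proof}
By averaging, choose an invariant $1$-form $\lambda$ on $U$ with
$d\lambda=\sigma$, and define the invariant vector field $Z$ by
$\sigma(Z,\,\cdot\,)=\lambda$. Its flow $\Phi_s$ commutes with $\T$ and
satisfies $\Phi_s^*\sigma=e^s\sigma$.

Let $X=(1,\dots,1)_M$, so that $dH=\sigma(\,\cdot\,,X)$. Cartan's formula
gives $0=\mathcal{L}_X\lambda=d(\lambda(X))-dH$. Both $\lambda(X)$ and
$H$ vanish at $p$, so they agree on the component of $U$ containing $p$.
On this component
\[
dH(Z)=\sigma(Z,X)=\lambda(X)=H,\qquad\text{whence}\qquad
H\circ\Phi_s=e^sH .
\]
The sets $\{H\le b'\}$ with $b'<b$ are compact subsets of $U$. So, for
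$s\ge0$ and $q$ in this component, $\Phi_s(q)$ exists as long as
$e^sH(q)<b$. Take $e^s=r^2/\varepsilon^2$. Since $H\le\varepsilon^2$ on
the image of $f_0$, the formula
\[
f(z)=\Phi_s\bigl(f_0(\varepsilon z/r)\bigr)
\]
defines an embedding of all of $\B_r$. It commutes with $\T$, sends $0$
to $p$, and satisfies $f^*\sigma=e^s(\varepsilon/r)^2\sigma_0=\sigma_0$.
\end{proof}

To pass to the polytope we use its standard description \cite{A},
\cite{GS}, \cite{D}. The preimage of each vertex of $\Delta^M$ is a
single point, and these points are the fixed points. Furthermore, in our
normalization $\Delta^M$ is contained in $\R^n_{\ge0}$, and its edges at
$0$ are segments $[0,l_je_j]$, $1\le j\le n$, along the coordinate axes.
Thus $\ell_p=\min_j l_j$, and $H\ge0$ with equality only at $p$.

\begin{proof}[Proof of Proposition \ref{formula}]
Suppose that $f\in\F_p(r)$ and that $l_j\le r^2$ for some $j$. By
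\eqref{mom} the point $f(\sqrt{l_j}\,e_j)$ lies over the vertex $l_je_j$,
so it is fixed. This is impossible, because $f$ is injective and
equivariant and $\sqrt{l_j}\,e_j$ is not fixed. Hence $r^2<\ell_p$.

Conversely, let $r^2<b<\ell_p$. The polytope contains the simplex with
vertices $0,\ell_pe_1,\dots,\ell_pe_n$, so $0$ is its only vertex with
$\sum x_j<\ell_p$. Therefore $p$ is the only fixed point in $\{H\le b\}$.

It is also the only critical point of $H$ there. Indeed, the critical set
of $H$ is the fixed point set of the diagonal circle. Each of its
components $C$ is a compact invariant symplectic submanifold on which $H$
is constant. Take $\xi$ as in ii). At a minimum of
$\langle\mu^M,\xi\rangle|_C$ the vector $\xi_M$ is both tangent and
$\sigma$-orthogonal to $C$, so it vanishes, and $C$ contains a fixed
point of $\T$. If $H\le b$ on $C$, this point is $p$, and then $C=\{p\}$
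because $H(f_0(z))=|z|^2$.

By compactness, $\{H\le\delta^2\}$ is the ball $f_0(\B_\delta)$ for small
$\delta>0$. As $H$ has no critical value in $[\delta^2,b]$, the set
$\{H\le b\}$ is diffeomorphic to this ball \cite[Theorem~3.1]{Mi}. So
$\sigma$ is exact on $\{H<b\}$, and Lemma~\ref{inflate} gives
$\F_p(r)\neq\emptyset$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP} S. Anjos, J. K\c{e}dra and M. Pinsonnault,
\emph{Embeddings of symplectic balls into the complex projective plane},
arXiv:2307.00556.

\bibitem{A} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians},
Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{CP} P. Chakravarthy and M. Pinsonnault, \emph{Centralizers of
Hamiltonian circle actions on rational ruled surfaces}, arXiv:2202.08255.

\bibitem{D} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images
convexes de l'application moment}, Bull. Soc. Math. France \textbf{116}
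(1988), 315--339.

\bibitem{G} M. Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Convexity properties of
the moment mapping}, Invent. Math. \textbf{67} (1982), 491--513.

\bibitem{KT} Y. Karshon and S. Tolman, \emph{The Gromov width of complex
Grassmannians}, Algebr. Geom. Topol. \textbf{5} (2005), 911--922.

\bibitem{KZ} Y. Karshon and F. Ziltener, \emph{Hamiltonian group actions
on exact symplectic manifolds with proper momentum maps are standard},
arXiv:1607.03627.

\bibitem{LP} F. Lalonde and M. Pinsonnault, \emph{The topology of the
space of symplectic balls in rational $4$-manifolds}, Duke Math. J.
\textbf{122} (2004), 347--397.

\bibitem{M} D. McDuff, \emph{From symplectic deformation to isotopy}, in:
Topics in symplectic $4$-manifolds (Irvine, 1996), International Press,
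1998, 85--99.

\bibitem{Mi} J. Milnor, \emph{Morse theory}, Annals of Mathematics
Studies 51, Princeton University Press, 1963.

\bibitem{P} A. Pelayo, \emph{Topology of spaces of equivariant symplectic
embeddings}, Proc. Amer. Math. Soc. \textbf{135} (2007), 277--288;
arXiv:0704.1033.

\bibitem{PS} A. Pelayo and B. Schmidt, \emph{Maximal ball packings of
symplectic--toric manifolds}, arXiv:0704.1036.

\bibitem{Pi} M. Pinsonnault, \emph{Maximal compact tori in the
Hamiltonian group of $4$-dimensional symplectic manifolds}, J. Mod. Dyn.
\textbf{2} (2008), 431--455.

\bibitem{W} A. Weinstein, \emph{Lectures on symplectic manifolds}, CBMS
Regional Conference Series in Mathematics 29, Amer. Math. Soc., 1977.

\end{thebibliography}

\end{document}
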